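\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Daug}{\mathrm{Daug}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[The Daugavet equation on an ideal of codimension one]{The Daugavet equation on an ideal of codimension one, and the uniform Daugavet property of preduals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a subspace $N$ of $L_1[0,1]$, isomorphic to $\ell_2$, such that every operator on $X=L_1/N$ has the form $\lambda\Id+S$, where $S$ belongs to a fixed two-sided ideal of codimension one and $\|\lambda\Id+S\|=|\lambda|+\|S\|$. The same holds for $X^*$ and for a subspace of the space of continuous functions on the Cantor set. In the real case this yields separable spaces, and a dual space, in which $\|\Id+T^2\|=1+\|T^2\|$ for every operator $T$. We also show that the uniform Daugavet property need not pass from a dual space to its predual, answering a question of Becerra Guerrero and Mart\'{\i}n.
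\end{abstract}

\keywords{Daugavet equation; extremely non-complex space; quotient of $L_1$; few operators; uniform Daugavet property}
\maketitle

\section{Introduction}

An operator $T$ on a Banach space satisfies the \emph{Daugavet equation} when
\begin{equation}\label{DE}\tag{DE}
\|\Id+T\|=1+\|T\|,
\end{equation}
and the space has the \emph{Daugavet property} when all its rank-one operators do so.

Much of the theory asks how large the class of solutions of \eqref{DE} can be. In a space with the Daugavet property it contains the weakly compact operators and those which fix no copy of $\ell_1$ \cite{KSSW,Shv}. On $L_1$ it contains the narrow operators \cite{PP}. Becerra Guerrero and Mart\'{\i}n \cite{BM} characterized the property for $C^*$-algebras, $JB^*$-triples and their preduals. Their main tool, a criterion for $L$-embedded spaces, also shows that $L_1/N$ and its dual have the property for every reflexive $N\subset L_1$ \cite[Corollary~2.5]{BM}.

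There is an obvious limit: $-\Id$ never satisfies \eqref{DE}, so a linear space of solutions has codimension at least one in the algebra of all operators. In the real case one can also ask whether every square is a solution, a question that goes back to \cite{KMM}. Spaces for which this happens are called \emph{extremely non-complex}. Koszmider, Mart\'{\i}n and Mer\'{\i} found examples \cite{KoMM1,KoMM2}, all non-separable and built on $C(K)$ spaces with few operators. Such spaces were studied further in \cite{MM}, and Langemets \cite{Lan} has recently proved that, in dimension greater than one, they have the Daugavet property. We know of no earlier example which is separable, or which is a dual space. The separable spaces with few operators of \cite{GM,AH} cannot serve under any norm, since they contain no copy of $\ell_1$.

We show that the limit is attained among the quotients of $L_1$ mentioned above. Write $\mathcal L(W)$ for the algebra of operators on $W$. By a \emph{Daugavet character} of $W$ we mean a multiplicative linear functional $\chi$ on $\mathcal L(W)$ such that $\chi(\Id)=1$ and
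\begin{equation}\label{char}
\|T\|=|\chi(T)|+\|T-\chi(T)\Id\|\qquad(T\in\mathcal L(W)).
\end{equation}

The main result is Theorem~\ref{th-main}. Over the real or the complex field, there is a Hilbertian subspace $N$ of $L_1$ such that each of the following spaces has a Daugavet character:
\begin{enumerate}
\item[$(i)$] the separable space $L_1/N$;
\item[$(ii)$] its dual $N^\perp\subset L_\infty$;
\item[$(iii)$] the separable space of continuous functions on the Cantor set which annihilate $N$.
\end{enumerate}
In these spaces the solutions of \eqref{DE} are known completely: they are the operators with $\chi(T)\geqslant0$. In particular, the real versions are extremely non-complex.

Our second result concerns the \emph{uniform Daugavet property} of \cite{BKSW}, which means that the ultrapowers of the space have the Daugavet property. The ordinary property passes from $X^*$ to $X$. In \cite[\S5]{BM} the same is proved for the uniform property when $X^*$ is a $JBW^*$-triple, and the general case is recorded as open. Theorem~\ref{th-uniform} gives a counterexample.

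Several ideas are borrowed. Lifting operators from a quotient of $L_p$, and then studying them through Kalton's representation \cite{Kal}, is a method of Kalton and Peck \cite{KPeck} for $p<1$. The lifting for $p=1$ is used by Kalton and Pe\l czy\'nski \cite{KPel}. Excluding all non-scalar matrices by a random choice and a net argument goes back to Gluskin \cite{Glu}. Szarek \cite{Sza} and Mankiewicz \cite{Man} used it to produce spaces without complex structure and operator algebras with characters. The new ingredient is a system of signs whose span is Hilbertian but still separates points so sharply that it detects the atoms in Kalton's representation. The example in the last section is in the spirit of the one by Kadets and Werner \cite{KW}.

Section~2 gives a sufficient condition for \eqref{DE} in quotients of $L_1$. In section~3 we construct $N$ and describe the operators which leave it invariant. Section~4 contains the main theorem and its consequences. Section~5, which is independent of the others, deals with the uniform property.

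Throughout, $B_W$ and $S_W$ are the unit ball and the unit sphere of $W$. On $\mathbb R^D$ we write $\ip{\cdot}{\cdot}$ and $|\cdot|$ for the Euclidean structure, and matrices carry the operator norm.

\section{A sufficient condition for the Daugavet equation}

Let $\Gamma_1,\Gamma_2,\dots$ be finite sets with at least two points. Let $\Omega=\prod_t\Gamma_t$, a Cantor set, and let $m$ be the product of the uniform probabilities. We write $L_p$ for $L_p(m)$, which is isometric to $L_p[0,1]$. The first $t$ coordinates determine a partition $\cP_t$ of $\Omega$ into $n_t$ sets of equal measure, with $n_0=1$. The members of these partitions are called \emph{cells}, and a \emph{simple} function is a linear combination of indicators of cells.

Fix a closed subspace $N$ of $L_1$ such that
\begin{equation}\label{hilb}
\|h\|_2\leqslant\sqrt3\,\|h\|_1\qquad(h\in N).
\end{equation}
To treat all our spaces at once, we allow a larger range space
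$$L=L_1\oplus_1L_1(\mu'),$$
where $\mu'$ is any positive measure, possibly zero. Let $J:L_1\to L$ be the inclusion, $q:L\to L/N$ the quotient map, and $Q=qJ$.

We call an operator $S$ from $L_1$ to a Banach space \emph{diffuse} if
$$\lim_{t\to\infty}\ \E\Bigl\|\sum_{c\in\cP_t}\varepsilon_c\,S1_c\Bigr\|=0,$$
where the $\varepsilon_c$ are independent random signs. This is a form of narrowness. The diffuse operators into a given space form a linear space, and $RS$ is diffuse whenever $S$ is diffuse and $R$ is bounded.

\begin{theorem}\label{th-suff}
If $S:L_1\to L/N$ is diffuse, then $\|\alpha Q+S\|=|\alpha|+\|S\|$ for every scalar $\alpha$. In particular, $Q$ is not diffuse.
\end{theorem}

\begin{proof}
The ball $B_{L_1}$ is the closed absolutely convex hull of the functions $f_A=1_A/m(A)$, where $A$ is a cell. So it is enough to prove that $\|\alpha Q+S\|\geqslant|\alpha|+\|Sf_A\|$ for each cell $A$.

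Fix $0<\delta<1$. For large $t$, take independent variables $\xi_c\in\{0,1\}$ of mean $\delta$, indexed by the cells $c\in\cP_t$ contained in $A$, and put
$$f=\frac1{\delta\,m(A)}\sum_{c\subset A}\xi_c1_c .$$
Symmetrization and the contraction principle give
$$\E\|Sf-Sf_A\|\leqslant\frac2{\delta\,m(A)}\,\E\Bigl\|\sum_{c\in\cP_t}\varepsilon_c\,S1_c\Bigr\|\xrightarrow[t\to\infty]{}0 .$$
Moreover $\|f\|_1\to1$ in probability, and the support of $f$ has measure $\delta\,m(A)\|f\|_1$. Letting $\delta$ tend to zero, we obtain functions $f_k$, supported on sets $B_k$, with
$$\|f_k\|_1\to1,\qquad m(B_k)\to0,\qquad Sf_k\to Sf_A .$$

Choose $y\in L$ with $qy=Sf_A$, and $h_k\in N$ with
$$\|\alpha f_k+y+h_k\|\leqslant\|\alpha Qf_k+qy\|+1/k.$$
The sequence $(h_k)$ is bounded in $L_1$, hence in $L_2$ by \eqref{hilb}. Thus $\|(y+h_k)1_{B_k}\|\to0$, and
\begin{align*}
\|\alpha f_k+y+h_k\|&\geqslant|\alpha|\,\|f_k\|_1+\|y+h_k\|-2\|(y+h_k)1_{B_k}\|\\
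&\geqslant|\alpha|+\|Sf_A\|-o(1).
\end{align*}
Therefore $\liminf_k\|(\alpha Q+S)f_k\|\geqslant|\alpha|+\|Sf_A\|$. For the last assertion, note that $S=-Q$ and $\alpha=1$ would violate the formula.
\end{proof}

We need two known facts, and we include their short proofs. The first is the form of Kalton's representation \cite{Kal} that we use.

\begin{lemma}\label{lem-kernel}
Let the scalars be real, let $\mu$ be a finite measure and let $S:L_1\to L_1(\mu)$ be bounded. There are finite signed Borel measures $\nu_\sigma$ on $\Omega$ such that
$$Sf(\sigma)=\int f\,d\nu_\sigma\quad\text{a.e.},\qquad\int|\nu_\sigma|(B)\,d\mu(\sigma)\leqslant\|S\|\,m(B)$$
for every simple $f$ and every finite union of cells $B$. If almost every $\nu_\sigma$ is atomless, then $S$ is diffuse.
\end{lemma}

\begin{proof}
There are countably many cells, so $c\mapsto S1_c(\sigma)$ is additive for almost every $\sigma$. For large $t$, the sums $\sum_{c\in\cP_t,\,c\subset B}|S1_c(\sigma)|$ increase with $t$, and their integrals are at most $\|S\|m(B)$. Hence, for almost every $\sigma$, this set function has bounded variation. As the cells are compact and open, it extends to a Borel measure $\nu_\sigma$, and the sums converge to $|\nu_\sigma|(B)$.

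If $\nu_\sigma$ is atomless, then $\max_{c\in\cP_t}|\nu_\sigma|(c)\to0$ by compactness, and
$$\E\Bigl|\sum_{c\in\cP_t}\varepsilon_c\nu_\sigma(c)\Bigr|\leqslant\Bigl(\|\nu_\sigma\|\max_{c\in\cP_t}|\nu_\sigma|(c)\Bigr)^{1/2}\longrightarrow0 .$$
The left side is dominated by the integrable function $\|\nu_\sigma\|$, so we may integrate in $\sigma$.
\end{proof}

The second is a lifting principle; see \cite{KPel}.

\begin{lemma}\label{lem-lift}
For every operator $U:L_1\to L/N$ there is an operator $\widetilde U:L_1\to L$ with $q\widetilde U=U$.
\end{lemma}

\begin{proof}
The $\cP_t$-measurable functions form a $1$-complemented copy of $\ell_1^{n_t}$. So there are $U_t:L_1\to L$, with $\|U_t\|\leqslant\|U\|+1$, such that $qU_tf=Uf$ for all such functions $f$. If $f$ is simple, the vectors $U_tf$ eventually lie in a bounded subset of one coset of $N$. This set is relatively weakly compact, because $N$ is reflexive. Define $\widetilde Uf$ as the weak limit of $(U_tf)$ along a fixed free ultrafilter, and extend by density.
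\end{proof}

\section{A Hilbertian subspace which few operators preserve}

We first recall a standard source of signs with limited independence. Given integers $D,p\geqslant2$, take a field $F$ of characteristic two with $D\leqslant|F|<2D$, distinct points $a_1,\dots,a_D\in F$, and a non-trivial additive character $\psi:F\to\{-1,1\}$. Let $G$ be the set of polynomials over $F$ of degree less than $p$, and put $\gamma^j(P)=\psi(P(a_j))$ for $P\in G$. By interpolation, any $p$ of the functions $\gamma^1,\dots,\gamma^D$ are independent symmetric signs for the uniform measure on $G$. Also, $|G|\leqslant(2D)^p$.

The sets $\Gamma_t$ are now chosen inductively. Knowing $n_{t-1}$, put
$$p_t=2\lceil\log n_{t-1}\rceil+4 .$$
For an integer $D_t$, let $G_t$ and $\gamma_t^j$ be the objects above for $D=D_t$ and $p=p_t$, and set
$$\Gamma_t=\{1,\dots,D_t^3\}\times G_t .$$
Then $n_t\leqslant n_{t-1}D_t^3(2D_t)^{p_t}$. So we can take $D=D_t$ large enough to have
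\begin{equation}\label{par1}
\log n_t\leqslant D^{1/4},\qquad D\geqslant t\,(1+D_1+\dots+D_{t-1}),
\end{equation}
\begin{equation}\label{par2}
2\exp\bigl(2D^{1/4}-\sqrt D/2\bigr)\leqslant\exp\bigl(-\sqrt D/4\bigr),\qquad3D^{1/4}<\exp\bigl(\sqrt D/4\bigr).
\end{equation}

A \emph{$t$-block} is a subset of $\Omega$ obtained by fixing $\omega_1,\dots,\omega_{t-1}$ and the first component of $\omega_t$. It has measure at most $D_t^{-3}$. As $t\to\infty$, the $t$-blocks containing a given point decrease to that point.

To each $t$-block $b$ we shall attach signs $\theta_b^1,\dots,\theta_b^{D_t}$. For $\omega\in b$, with $P\in G_t$ the second component of $\omega_t$, we then define
$$g_t^j(\omega)=\theta_b^j\,\gamma_t^j(P),\qquad u_t(\omega)=D_t^{-1/2}\bigl(g_t^1(\omega),\dots,g_t^{D_t}(\omega)\bigr).$$
Thus $u_t$ is a $\cP_t$-measurable map into the unit sphere of $\mathbb R^{D_t}$.

\begin{lemma}\label{lem-matrix}
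The signs can be chosen so that the following holds for every $t$. For each real $D_t\times D_t$ matrix $A$ there is a union $E$ of $t$-blocks, with $m(E)\leqslant2/D_t$, such that
$$|\ip{Au_t(\omega)}{u_t(x)}|\leqslant2\|A\|D_t^{-1/4}$$
whenever $\omega,x\notin E$ lie in different $t$-blocks.
\end{lemma}

\begin{proof}
Drop the index $t$ and choose all the signs independently at random. Fix $A$ with $\|A\|\leqslant1$, and points $\omega,x$ in different blocks. Given the signs of the block of $\omega$, the variable $\ip{Au(\omega)}{u(x)}$ is a Rademacher sum whose coefficients have Euclidean norm at most $D^{-1/2}$. By Hoeffding's inequality, its modulus exceeds $D^{-1/4}$ with probability at most $2e^{-\sqrt D/2}$.

Call an ordered pair $(b,b')$ of distinct blocks \emph{bad for $A$} if this happens for some $\omega\in b$ and $x\in b'$. By \eqref{par1} and \eqref{par2},
$$\sum_{(b,b')}\mathbb P\bigl((b,b')\text{ is bad for }A\bigr)\leqslant2n_t^2e^{-\sqrt D/2}\leqslant e^{-\sqrt D/4}.$$
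Pairs with no block in common give independent events. Hence the probability that there are $D^2$ bad pairs, no two with a block in common, is at most $(e^{-\sqrt D/4})^{D^2}$.

The unit ball of the space of matrices contains a $D^{-1/4}$-net with at most $(3D^{1/4})^{D^2}$ elements. By \eqref{par2}, we can choose the signs so that no matrix of the net has such a family of $D^2$ bad pairs.

Given $A$ with $\|A\|\leqslant1$, take $A_0$ in the net with $\|A-A_0\|\leqslant D^{-1/4}$. Let $E$ be the union of the blocks in a maximal family of pairs which are bad for $A_0$ and have no block in common. Then $m(E)\leqslant2D^2/D^3$, and every pair which is bad for $A_0$ has a block inside $E$. This proves the estimate for $A$, and the general case follows by homogeneity.
\end{proof}

Fix such signs. From now on, $N$ is the closed linear span in $L_1$ of all the functions $g_t^j$.

\begin{lemma}\label{lem-moments}
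\begin{enumerate}
\item[(a)] Every product of one, two, three or four distinct functions $g_t^j$ has mean zero. Consequently, $N$ satisfies \eqref{hilb} and the $g_t^j$ form an orthonormal basis of $(N,\|\cdot\|_2)$.
\item[(b)] If a real function $h$ lies in the closed span of $\{g_s^j:s>t\}$ and $p=p_{t+1}$, then $\|h\|_p\leqslant\sqrt p\,\|h\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider a non-empty product of distinct functions, and let $s$ be the largest level that occurs in it. On an $s$-block, the factors of lower level are constant. So the product has mean zero if it has at most $p_s$ factors. Note that $(p_s)$ is a non-decreasing sequence of even integers, all at least $4$.

It follows that a finite linear combination $h$ of the $g_t^j$ has the same second and fourth moments as the Rademacher sum with the same coefficients. Thus $\|h\|_4^4\leqslant3\|h\|_2^4$, and H\"older's inequality gives \eqref{hilb}. In (b), the same is true for the moment of order $p$, and Khintchine's inequality applies.
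\end{proof}

The next theorem is the heart of the paper.

\begin{theorem}\label{th-rigid}
Let $T:L_1\to L$ be an operator with $T(N)\subset N$. Then $T-\lambda J$ is diffuse for some scalar $\lambda$.
\end{theorem}

\begin{proof}
In the complex case, the restriction of $T$ to real functions is $T_1+iT_2$, where $T_1$ and $T_2$ are real operators that preserve the real version of $N$. So we may assume that the scalars are real.

The range of $T$ is separable. We may therefore assume that $\mu'$ is a finite measure on a set $\Omega'$, so that $L=L_1(\mu)$ for a finite measure $\mu$ on the disjoint union of $\Omega$ and $\Omega'$. Let $(\nu_\sigma)$ represent $T$ as in Lemma~\ref{lem-kernel}, and define
$$V_t(\sigma)=\int u_t\,d\nu_\sigma=D_t^{-1/2}\bigl(Tg_t^j(\sigma)\bigr)_{j\leqslant D_t},\qquad\kappa(\sigma)=\sum_{x\in\Omega}\nu_\sigma(\{x\})^2 .$$
For $\omega\in\Omega$, put $a(\omega)=\nu_\omega(\{\omega\})$. Both $\kappa$ and $a$ are measurable, being pointwise limits of the corresponding expressions with cells of $\cP_t$ in place of points.

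All limits below are limits in measure as $t\to\infty$. Observe that if $E_t$ are exceptional sets given by Lemma~\ref{lem-matrix}, then $|\nu_\sigma|(E_t)\to0$, because the integral of this function is at most $2\|T\|/D_t$.

\smallskip
\emph{Step 1: $|V_t|^2\to\kappa$.} We have
$$|V_t(\sigma)|^2=\iint\ip{u_t(x)}{u_t(y)}\,d\nu_\sigma(x)\,d\nu_\sigma(y).$$
The integrand has modulus at most $1$ and equals $1$ on the diagonal, which contributes $\kappa(\sigma)$. Let $E_t$ be the exceptional set for the identity matrix. Let $\Delta_t$ be the set of pairs of distinct points lying in the same $t$-block. Then
$$\bigl||V_t(\sigma)|^2-\kappa(\sigma)\bigr|\leqslant2D_t^{-1/4}\|\nu_\sigma\|^2+2\|\nu_\sigma\|\,|\nu_\sigma|(E_t)+(|\nu_\sigma|\otimes|\nu_\sigma|)(\Delta_t).$$
The sets $\Delta_t$ decrease to the empty set, so the right side tends to zero.

Since $T(N)\subset N$, the functions $V_t$ vanish almost everywhere on $\Omega'$. Hence $\nu_\sigma$ is atomless for almost every $\sigma\in\Omega'$. For the rest of the proof we work on $\Omega$.

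\smallskip
\emph{Step 2: if $M_t$ are $D_t\times D_t$ matrices with $\sup_t\|M_t\|<\infty$, then}
\begin{equation}\label{step2}
\int\ip{M_tu_t(\omega)}{u_t(x)}\,d\nu_\omega(x)-a(\omega)\,\ip{M_tu_t(\omega)}{u_t(\omega)}\longrightarrow0 .
\end{equation}
The difference is the integral over $\Omega\setminus\{\omega\}$. Let $E_t$ be the exceptional set for $M_t$, and let $b_t(\omega)$ be the $t$-block containing $\omega$. For $\omega\notin E_t$, the modulus of that integral is at most
$$\|M_t\|\Bigl(2D_t^{-1/4}\|\nu_\omega\|+|\nu_\omega|(E_t)+|\nu_\omega|\bigl(b_t(\omega)\setminus\{\omega\}\bigr)\Bigr).$$
This tends to zero, and so does $m(E_t)$.

\smallskip
\emph{Step 3: there are matrices $A_t$, with $\sup_t\|A_t\|<\infty$, such that}
\begin{equation}\label{step3}
\max_{x\in\Omega}\bigl|\ip{V_t(\omega)-A_tu_t(\omega)}{u_t(x)}\bigr|\longrightarrow0 .
\end{equation}
By \eqref{hilb}, $T$ acts on the Hilbert space $(N,\|\cdot\|_2)$ with norm at most $K=\sqrt3\,\|T\|$. Expand each coordinate of $V_t$ in the orthonormal basis $(g_s^j)$, and group the terms with $s<t$, $s=t$ and $s>t$. This gives
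$$V_t=V_t^-+A_tu_t+V_t^+ .$$
Here $A_t$ is the transpose of the matrix of the compression of $T$ to the span of level $t$, so $\|A_t\|\leqslant K$.

The integral $D_t\int|V_t^-|^2\,dm$ is the squared Hilbert--Schmidt norm of an operator of norm at most $K$ and rank at most $D_1+\dots+D_{t-1}$. By \eqref{par1}, $\int|V_t^-|^2\,dm\leqslant K^2/t$.

For a unit vector $e\in\mathbb R^{D_t}$, the function $\ip{V_t^+}{e}$ is the orthogonal projection of $T\ip{u_t}{e}$ onto the span of the levels $s>t$. Its $L_2$-norm is thus at most $KD_t^{-1/2}$. Take $p=p_{t+1}$. Since $u_t$ takes at most $n_t$ values, Lemma~\ref{lem-moments}(b) gives
$$\Bigl\|\max_{x\in\Omega}|\ip{V_t^+}{u_t(x)}|\Bigr\|_p\leqslant n_t^{1/p}K\sqrt{p/D_t}\leqslant2K\sqrt{p/D_t}.$$
By \eqref{par1} we have $p\leqslant2D_t^{1/4}+6$, so the last quantity tends to zero. This proves \eqref{step3}.

\smallskip
\emph{Step 4: conclusion.} Put $\tau_t=\operatorname{tr}A_t/D_t$. By Lemma~\ref{lem-moments}(a), the products $g_t^jg_t^k$ with $j<k$ are orthonormal. Hence
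$$\bigl\|\ip{A_tu_t}{u_t}-\tau_t\bigr\|_2^2\leqslant2D_t^{-2}\|A_t\|_{HS}^2\leqslant2K^2/D_t .$$
Taking $x=\omega$ in \eqref{step3}, we get $\ip{V_t}{u_t}-\tau_t\to0$. On the other hand, \eqref{step2} for the identity matrices says that $\ip{V_t}{u_t}\to a$. Therefore the numbers $\tau_t$ converge to some $\lambda$, and $a=\lambda$ almost everywhere.

Finally, use \eqref{step3} and then \eqref{step2} with $M_t=A_t$:
\begin{align*}
|V_t(\omega)|^2&=\int\ip{V_t(\omega)}{u_t(x)}\,d\nu_\omega(x)\\
&=\int\ip{A_tu_t(\omega)}{u_t(x)}\,d\nu_\omega(x)+o(1)=a(\omega)\tau_t+o(1)\longrightarrow\lambda^2 .
\end{align*}
By Step~1, $\kappa(\omega)=\lambda^2=\nu_\omega(\{\omega\})^2$ almost everywhere. So $\nu_\omega$ has no atom outside $\{\omega\}$, and $\nu_\omega-\lambda\delta_\omega$ is atomless.

The operator $T-\lambda J$ is represented by these measures on $\Omega$ and by the measures $\nu_\sigma$ on $\Omega'$. By Lemma~\ref{lem-kernel}, it is diffuse.
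\end{proof}

\section{Quotients of $L_1$ and subspaces of commutative $C^*$-algebras}

Let $\mathcal A$ be a closed self-adjoint subalgebra of $L_\infty$ containing $C(\Omega)$, and define
$$Z_{\mathcal A}=\Bigl\{f\in\mathcal A\ :\ \int fh\,dm=0\ \text{ for every }h\in N\Bigr\}.$$
The two extreme cases are $Z_{L_\infty}=(L_1/N)^*$ and the separable space $Z_{C(\Omega)}$.

We identify the dual of $Z_{\mathcal A}$. Write $\mathcal A=C(K)$ with $K$ compact. Integration against $m$ defines a Radon probability on $K$. Since $\mathcal A$ is dense in $L_1$, the band that this probability generates in $\mathcal A^*=M(K)$ is naturally $L_1$. Thus $\mathcal A^*$ is a space $L=L_1\oplus_1L_1(\mu')$ as in section~2. The subspace $N$ is reflexive, hence $w^*$-closed in $\mathcal A^*$ by the Krein--\v Smulian theorem. It follows that
$$Z_{\mathcal A}^*=L/N\qquad\text{and}\qquad\mathcal A/Z_{\mathcal A}=N^*\simeq\ell_2 .$$

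\begin{theorem}\label{th-main}
Over the real or the complex field, the space $L_1/N$ and all the spaces $Z_{\mathcal A}$ have a Daugavet character.
\end{theorem}

\begin{proof}
We start with a general observation. Let $U:L_1\to L/N$ be an operator which vanishes on $N$. A lifting $\widetilde U$ given by Lemma~\ref{lem-lift} maps $N$ into $N$. By Theorem~\ref{th-rigid}, there is $\lambda$ such that
$$U-\lambda Q=q(\widetilde U-\lambda J)$$
is diffuse. By Theorem~\ref{th-suff}, this scalar $\lambda=\lambda(U)$ is unique, so it depends linearly on $U$, and
\begin{equation}\label{normU}
\|U\|=|\lambda(U)|+\|U-\lambda(U)Q\|.
\end{equation}

For $X=L_1/N$, take $L=L_1$ and define $\chi(T)=\lambda(TQ)$. Then $\chi(\Id)=1$. Since $\|T\|=\|TQ\|$ for every $T\in\mathcal L(X)$, formula \eqref{char} follows from \eqref{normU}. If $\chi(S)=0$, then $RSQ$ is diffuse for every $R\in\mathcal L(X)$, so $\chi(RS)=0$. Applying this to $S=T-\chi(T)\Id$ gives $\chi(RT)=\chi(R)\chi(T)$.

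For $Z=Z_{\mathcal A}$, take $L=\mathcal A^*$ and define $\chi(T)=\lambda(T^*Q)$. For every $T\in\mathcal L(Z)$,
$$\|T\|=\sup\Bigl\{\Bigl|\int f\,Tz\,dm\Bigr|\ :\ f\in B_{L_1},\ z\in B_Z\Bigr\}=\|T^*Q\|.$$
So \eqref{char} again follows from \eqref{normU}. If $\chi(S)=0$, then $(SR)^*Q=R^*S^*Q$ is diffuse for every $R\in\mathcal L(Z)$, and multiplicativity follows as before.
\end{proof}

We now list what a Daugavet character gives.

\begin{corollary}\label{cor-main}
Let $W$ be $L_1/N$ or one of the spaces $Z_{\mathcal A}$, and let $\chi$ be its Daugavet character.
\begin{enumerate}
\item[(a)] An operator $T$ satisfies \eqref{DE} if and only if $\chi(T)$ is real and non-negative. In particular, \eqref{DE} holds on the closed two-sided ideal $\ker\chi$, which has codimension one and contains all commutators and all rank-one operators.
\item[(b)] In the real case, $\|\Id+T^2\|=1+\|T^2\|$ for every $T\in\mathcal L(W)$.
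\item[(c)] For every $T\in\mathcal L(W)$, $\max_{|\theta|=1}\|\Id+\theta T\|=1+\|T\|$. That is, $W$ has numerical index one.
\item[(d)] Every surjective linear isometry of $W$ is a multiple of $\Id$.
\item[(e)] $W$ is not isomorphic to the square of any Banach space. In the real case, it has no complex structure.
\end{enumerate}
\end{corollary}

\begin{proof}
Write $T=\lambda\Id+S$ with $\lambda=\chi(T)$. By \eqref{char},
$$\|\Id+T\|=|1+\lambda|+\|S\|,\qquad1+\|T\|=1+|\lambda|+\|S\|.$$
This gives (c) and the equivalence in (a). It also gives (b), since $\chi(T^2)=\lambda^2$. A character vanishes on commutators and on operators of square zero. Every rank-one operator factors through a rank-one operator of square zero, which completes (a).

If $T$ is a surjective isometry, then $|\lambda|\leqslant\|T\|=1$ and $|\lambda|^{-1}\leqslant\|T^{-1}\|=1$. So $S=0$ by \eqref{char}, which is (d).

On a square, $\Id=UV+VU$ for some operators with $U^2=V^2=0$, and this would give $\chi(\Id)=0$. In the real case, $T^2=-\Id$ would give $\chi(T)^2=-1$. This proves (e).
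\end{proof}

\begin{corollary}
There is a Hilbertian subspace $N$ of real $L_1[0,1]$ such that both $L_1[0,1]/N$ and its dual are extremely non-complex. There is also a separable extremely non-complex space which is the kernel of a surjection from $C(\Omega)$ onto $\ell_2$.
\end{corollary}

\begin{remark}
The operators in $\ker\chi$ need not be small in any of the isomorphic senses mentioned in the introduction. Let $Z=Z_{C(\Omega)}$. Since $C(\Omega)/Z$ is reflexive, $Z$ contains a copy of $C(\Omega)$ \cite{LP}. So there is an isomorphic embedding $T:Z\to Z$ which factors through $C(\Omega)$. Then $T^*Q$ factors through an operator $L_1\to M(\Omega)$ that vanishes on $N$. Regard this operator as taking values in the second summand of $L_1\oplus_1M(\Omega)$, apply Theorem~\ref{th-rigid}, and project onto that summand. We see that it is diffuse. Hence $\chi(T)=0$, although $T$ fixes a copy of the whole space.
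\end{remark}

\section{The uniform Daugavet property}

In this section the scalars are real. Following \cite{BKSW}, for $x\in S_X$ and $\varepsilon>0$ let
$$l^+(x,\varepsilon)=\{y\in X\ :\ \|y\|\leqslant1+\varepsilon,\ \|x+y\|>2-\varepsilon\},$$
$$\Daug_n(X,\varepsilon)=\sup_{x,y\in S_X}\operatorname{dist}\bigl(y,\operatorname{conv}_nl^+(x,\varepsilon)\bigr),$$
where $\operatorname{conv}_n$ denotes the set of convex combinations of $n$ points. The space $X$ has the uniform Daugavet property if and only if $\lim_n\Daug_n(X,\varepsilon)=0$ for every $\varepsilon>0$ \cite[Remark~6.3]{BKSW}. This is equivalent to the Daugavet property of its ultrapowers over $\mathbb N$ \cite[Corollary~6.5]{BKSW}.

\begin{theorem}\label{th-uniform}
There is a separable Banach space $X$ such that, for all $n\in\mathbb N$ and $\varepsilon>0$,
$$\Daug_n(X^*,\varepsilon)\leqslant\frac2n\qquad\text{and}\qquad\Daug_n\Bigl(X,\frac1{100}\Bigr)\geqslant\frac1{100}.$$
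Thus $X^*$ has the uniform Daugavet property and $X$ does not.
\end{theorem}

The dual will be a space of martingales on a tree. It contains functions with very thin peaks, which give the first estimate. It is also nearly stable under taking the maximum of $n$ functions, which gives the second.

For $k\geqslant0$ put $r_k=k+2$ and $M_k=4^{(k+1)r_k}$. On $\mathbb R^{M_k}$, let $\E$ be the average of the coordinates and let $\|d\|_{r_k}=(\E|d|^{r_k})^{1/r_k}$. Choose a finite set $H_k\subset\mathbb R^{M_k}$ such that
$$\tfrac12\|d\|_{r_k}\leqslant\max_{h\in H_k}|\E(hd)|\leqslant\|d\|_{r_k}\qquad(d\in\mathbb R^{M_k}).$$
Let $\mathcal T$ be the rooted tree in which each node $w$ of height $k$ has $M_k$ \emph{ordinary} successors $w_1,\dots,w_{M_k}$, together with an \emph{auxiliary} successor $w_h$ for each $h\in H_k$. Let $O(v)$ consist of $v$ and of the nodes reached from $v$ by ordinary steps only.

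For a function $g$ on $\mathcal T$, write $d_wg=(g(w_i)-g(w))_{i\leqslant M_k}$. Let $Y$ be the space of all $g\in\ell_\infty(\mathcal T)$ such that
\begin{equation}\label{tree}
\E\,d_wg=0\qquad\text{and}\qquad g(w_h)=2^k\,\E(h\,d_wg)
\end{equation}
for every $k$, every node $w$ of height $k$ and every $h\in H_k$. Each equation involves finitely many nodes, so $Y$ is $w^*$-closed. Hence $Y=X^*$, where $X$ is the quotient of $\ell_1(\mathcal T)$ by the preannihilator of $Y$.

The second equation in \eqref{tree} gives
\begin{equation}\label{small}
\|d_wg\|_{r_k}\leqslant2^{1-k}\qquad(g\in B_Y,\ w\text{ of height }k).
\end{equation}
A value at the root and a family of mean-zero vectors $(d_w)$ determine a unique solution of \eqref{tree}. We use two kinds of solutions, both vanishing at the root.

First, let $v$ be an ordinary successor of a node $w$ of height $k$. Let $d_w$ equal $1$ at $v$ and $-1/(M_k-1)$ at the other coordinates, and let $d_u=0$ for $u\neq w$. Then $\|d_w\|_{r_k}\leqslant2\cdot4^{-(k+1)}$. The resulting function $e_v$ equals $1$ on $O(v)$, vanishes at the other descendants of $v$, and has modulus at most $2^{-k}$ elsewhere.

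Second, for $g\in Y$ and a node $v$, let $g^v$ be the solution with $d_u=d_ug$ if $u$ is $v$ or a descendant of $v$, and $d_u=0$ otherwise. It equals $g-g(v)$ on $O(v)$, equals $g$ at the other descendants of $v$, and vanishes elsewhere.

\begin{proof}[Proof of Theorem~\ref{th-uniform}]
\emph{The estimate for $Y$.} Let $f,g\in S_Y$. Changing the sign of both if necessary, we may assume that $\sup f=1$. Every node has an ordinary successor at which $f$ is at least as large. So there are nodes $w$ of arbitrarily large height $k$ with $f(w)>1-\varepsilon/2$. If $k$ is large, \eqref{small} and Markov's inequality give distinct ordinary successors $v_1,\dots,v_n$ of $w$ with $f(v_i)>1-\varepsilon$. Put
$$g_i=g-g^{v_i}+(1-g(v_i))\,e_{v_i}\in Y .$$
This function equals $1$ on $O(v_i)$, vanishes at the other descendants of $v_i$, and is within $2^{1-k}$ of $g$ elsewhere. Hence $g_i\in l^+(f,\varepsilon)$ for large $k$. The subtrees rooted at the $v_i$ are disjoint, so
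$$\Bigl\|g-\frac1n\sum_{i=1}^ng_i\Bigr\|\leqslant\frac2n+2^{1-k}.$$
Letting $k\to\infty$ gives the first estimate.

\smallskip
\emph{The estimate for $X$.} Fix $n$ and put $\varepsilon=1/100$. Choose $k$ with $2^k\geqslant n$ and $2^{2-k}\leqslant\varepsilon$. Let $v$ be an ordinary successor of a node of height $k$, let $O=O(v)$, and let $y\in X$ be evaluation at $v$. Testing on $e_v$ shows that $\|y\|=1$.

Suppose that $\|z-y\|<\varepsilon$ for a convex combination $z=\sum_{i\leqslant n}\alpha_iy_i$ of points $y_i\in l^+(-y,\varepsilon)$. Choose $g_i\in B_Y$ with
$$g_i(y_i)-g_i(v)>2-\varepsilon,$$
and representatives $\mu_i\in\ell_1(\mathcal T)$ of $y_i$ with $\|\mu_i\|\leqslant1+2\varepsilon$. Let $\mu_i^+$ be the positive part of the restriction of $\mu_i$ to $O$. Put $s_i=\|\mu_i^+\|$ and $\rho_i=\mu_i-\mu_i^+$.

We have $e_v(z)\geqslant1-\varepsilon$ and $e_v(y_i)\leqslant s_i+\varepsilon$, so $\sum_i\alpha_is_i\geqslant1-2\varepsilon$. Since $\|\rho_i\|\leqslant1+2\varepsilon-s_i$ and $|1-s_i|\leqslant(1+2\varepsilon-s_i)+2\varepsilon$, it follows that
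\begin{equation}\label{errors}
\sum_i\alpha_i\|\rho_i\|\leqslant4\varepsilon,\qquad\sum_i\alpha_i|1-s_i|\leqslant6\varepsilon .
\end{equation}
Define $F=\max_{i\leqslant n}(g_i-g_i(v))$ on $O$. Then $F(v)=0$, $|F|\leqslant2$, and
$$\ip{F}{\mu_i^+}\geqslant\ip{g_i}{\mu_i^+}-g_i(v)s_i\geqslant2-\varepsilon-\|\rho_i\|-|1-s_i|.$$
By \eqref{errors}, $\sum_i\alpha_i\ip{F}{\mu_i^+}\geqslant2-11\varepsilon$.

We now correct $F$ to an element of $Y$. If $u\in O$ has height $j$, then $j>k$ and $|d_uF|\leqslant\max_i|d_ug_i|$ in each coordinate. So \eqref{small} gives
$$\|d_uF\|_{r_j}\leqslant n^{1/r_j}\,2^{1-j}\leqslant2^{2-j}.$$
Let $\widetilde F$ be the solution of \eqref{tree} which vanishes at the root and has $d_u\widetilde F=d_uF-\E\,d_uF$ for $u\in O$, and $d_u\widetilde F=0$ for $u\notin O$. Then $\widetilde F(v)=0$, and on $O$
$$|\widetilde F-F|\leqslant\sum_{j>k}2^{2-j}\leqslant\varepsilon .$$
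If $u\in O$ has height $j$ and $h\in H_j$, then $\widetilde F$ is constant on $O(u_h)$, with modulus at most $2^j\cdot2^{3-j}=8$. At all the remaining nodes $\widetilde F$ vanishes. Hence $\widetilde F\in Y$ and $\|\widetilde F\|\leqslant8$. Using \eqref{errors} once more, we obtain
$$8\varepsilon\geqslant\widetilde F(z-y)=\sum_i\alpha_i\ip{\widetilde F}{\mu_i^++\rho_i}\geqslant2-11\varepsilon-\varepsilon(1+2\varepsilon)-32\varepsilon>1 .$$
This contradiction proves the second estimate.
\end{proof}

\end{document}
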